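\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Patrascu}{P\v{a}tra\c{s}cu}

\begin{document}

\title{Space Lower Bounds for Orthogonal Range Searching\\ with Local Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Are the known space bounds for orthogonal range searching on the word RAM optimal? We prove lower bounds for arbitrary cell-probe query algorithms, assuming that the memory is \emph{local}. In the first two results this means that a cell is a function of the points in $O(1)$ boxes, and that these boxes do not overlap too heavily. The function is arbitrary, so points may be split, hashed or coded together, and the initial search may use unrestricted memory.
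\begin{enumerate}
\item For 2-d range reporting with $S$ cells and $Q+tk$ probes, where $k$ is the output size, we show $t=\Omega(\lg\lg n/\lg(S/n))$ for every $Q\le 2^{\lg^{1/4}n}$. This matches the fast-query trade-off of Chan, Larsen, and \Patrascu\ (SoCG'11). In particular, query time $O(\lg^{O(1)}n+k)$ requires $n\lg^{\Omega(1)}n$ space, matching the bound of Alstrup, Brodal, and Rauhe (FOCS'00).
\item In $d\ge3$ dimensions, query time $O(\lg^{O(1)}n+k)$ requires $\Omega(n(\lg n/\lg\lg n)^{d/2-1})$ space.
\item Under a second notion of locality, in which a cell is computed by reading $O(\lg n)$ routing bits of the range tree, 2-d range emptiness with $t$ probes requires $\Omega(n\lg\lg n/\lg t)$ space. This matches the small-space trade-off of Chan et al. In particular, linear space forces query time $\lg^{\Omega(1)}n$.
\end{enumerate}
Whether these bounds hold with no assumption on the memory remains open.
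\end{abstract}

\section{Introduction}

In orthogonal range reporting we store $n$ points in $d$ dimensions so that the $k$ points inside a query box can be listed quickly. Range emptiness asks only whether $k=0$. On a pointer machine, query time $O(\lg^{O(1)}n+k)$ requires $\Omega(n(\lg n/\lg\lg n)^{d-1})$ space~\cite{Cha90}, and there are similar bounds in external memory~\cite{HKMPS}. These proofs treat a point as an indivisible object. The word RAM escapes them, because it can represent most copies of a point by a few bits~\cite{Cha88,ABR,CLP}. How far this saving can go is a basic open question, which Chan, Larsen, and \Patrascu~\cite{CLP} single out already in the plane.

The known cell-probe bounds for range reporting concern the search that precedes the output: it takes $\Omega(\lg\lg n)$ probes in 2-d~\cite{PT} and $\Omega(\lg n/\lg\lg n)$ probes in 4-d~\cite{Pat}. The work closest to ours studies \emph{ball inheritance}, the problem to which Chan et al.\ reduce the decoding of one reported point. Gr{\o}nlund and Larsen~\cite{GL} proved a lower bound for it under an indivisibility assumption, and Kempa and Kociumaka~\cite{KK} recently proved an unconditional cell-probe bound.

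These bounds are at most of order $\lg\lg n$, which leaves two gaps. First, they do not transfer to range reporting. A query may spend $\lg\lg n$ probes before it reports anything, and it may then decode many points together. Second, they do not reach the $\lg^\eps n$ time of the linear-space structures. Cell sampling~\cite{PTW,Lar} closes neither gap: the hard queries number only $n\lg^{O(1)}n$, and with so few queries it gives nothing beyond $O(\lg\lg n)$ probes.

We close both gaps for data structures whose cells depend on the input locally.

\subsection{The Model}

Throughout, $n=2^L$ is sufficiently large, $[n]=\{0,\dots,n-1\}$, the dimension $d\ge2$ is constant, and a cell has $w=O(L)$ bits. The symbol $\eps$ stands for any fixed positive number.

Our main hard input is simply a random set $P$ that contains each point of $[n]^d$ independently with probability $q=n^{1-d}$. The \emph{mass} of a set $A\subseteq[n]^d$ is $\mu(A)=q|A|=\Ex|P\cap A|$. The whole grid has mass $n$.

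\begin{definition}\label{def:local}
A \emph{local data structure} has two kinds of cells.
\begin{itemize}
\item There are $S$ \emph{local} cells. Each has a fixed \emph{program}, which asks for the points of $P$ in at most $a=O(1)$ boxes and outputs an arbitrary $w$-bit function of the answers. Each box may depend on the earlier answers. The structure has \emph{load} $Z$ if the expected total mass of the boxes asked by all programs is at most $nZ$.
\item There is any number of \emph{free} cells, which are arbitrary functions of $P$.
\end{itemize}
Queries are answered by a deterministic cell-probe algorithm that is always correct. It has \emph{cost} $(Q,t)$ if, for every query box $R$, it makes at most $Q+t\mu(R)$ probes in expectation, and at most $Q+\mu(R)/\sqrt L$ probes to free cells in expectation. We take $Q,t,Z\ge1$.
\end{definition}

A worst-case bound of $Q+tk$ probes implies the first condition on the cost. The second condition leaves the search phase unrestricted, but requires most of the output to come from local cells. The load bounds the average number of cells that look at a grid point. Some such bound is needed, as otherwise every program could ask for the whole grid. We allow loads far above polylogarithmic, and individual boxes may be huge.

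\subsection{Results}

\paragraph{Range reporting in 2-d.}
Alstrup, Brodal, and Rauhe~\cite{ABR} achieved $O(\lg\lg n+k)$ query time with $O(n\lg^\eps n)$ space. Chan et al.~\cite[Theorem 2.1]{CLP} obtained, for $2\le B\le\lg^\eps n$, the two trade-offs
\begin{align}
&\text{space } O(nB\lg\lg n), &&\text{time } O(\lg\lg n+k\log_B\lg n);\label{eq:up1}\\
&\text{space } O(n\log_B\lg n), &&\text{time } O((1+k)B\lg\lg n).\label{eq:up2}
\end{align}
In Section~\ref{sec:2d} we show that the cost per reported point in \eqref{eq:up1} is optimal among local structures for every $B\ge\lg\lg n$. This remains true if the search time is raised from $\lg\lg n$ to $2^{\lg^{1/4}n}$.

\paragraph{Range reporting in higher dimensions.}
The best known space for query time $O(\lg^{O(1)}n+k)$ is $O(n\lg^{d-2+\eps}n)$~\cite{CLP}. Section~\ref{sec:hd} gives a lower bound of $\Omega(n(\lg n/\lg\lg n)^{d/2-1})$. To our knowledge, this is the first space lower bound for the problem that grows with the dimension and lets a cell encode its points arbitrarily.

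\paragraph{Range emptiness in 2-d.}
Section~\ref{sec:empty} treats trade-off \eqref{eq:up2}. There we use a different notion of locality, which charges a cell for each input bit that it reads. In that model \eqref{eq:up2} is optimal for every $B\ge\lg\lg n$, even for emptiness. The structure of Chan et al.\ with $O(n\lg\lg n)$ space and $O(\lg\lg n)$ time is then optimal up to a factor of $\lg\lg\lg n$ in space.

\paragraph{What is not proved.}
One would most like to have these bounds for all cell-probe data structures, and we fall short of that. Locality is a real restriction. It excludes error-correcting encodings of the whole input. It also excludes the long hash chains of function inversion~\cite{Hel,FN}, which save space in related problems at a superconstant cost per reported item~\cite{ACDI,BBM}. Moreover, the published structures address their tables by rank, so they are not local word for word. The appendix shows that, on our hard inputs, both planar trade-offs can be attained inside our models, with a polylogarithmic search time in the case of~\eqref{eq:up1}.

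\paragraph{Organization.}
Sections~\ref{sec:2d} and~\ref{sec:hd} rest on one encoding argument. As in the information transfer method of \Patrascu\ and Demaine~\cite{PD}, we hide part of the input and recover it by simulating queries. The new step is to extract information from the \emph{addresses} of probes. Section~\ref{sec:empty} is independent of the other two. It uses butterfly inputs, as do~\cite{Pat,GL}, and it ends with a count similar to the hop-versus-weight bound of Dinitz, Elkin, and Solomon~\cite{DES} for shortcutting a path.

\section{Range Reporting in 2-d}\label{sec:2d}

This section establishes our main result.

\begin{theorem}\label{thm:2d}
Consider a local data structure for 2-d range reporting with $S$ local cells, load $Z$ and cost $(Q,t)$, where $Q,Z\le 2^{L^{1/4}}$. Then
\[ t=\Omega\!\left(\frac{\lg\lg n}{\lg B}\right),\qquad\text{where } B=\max\{2,S/n\}. \]
In particular, $t=O(1)$ implies $S\ge n\lg^{\Omega(1)}n$.
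\end{theorem}

The idea is to hide the points in a box $F$ and to simulate the queries that tile $F$. Few cells look at a box inside $F$, and we can afford to transmit all of them. Most other cells see $F$ only through a thin sliver. To simulate a probe to such a cell, we transmit the hidden points in its sliver. These points are cheap to describe, because the address of the probe has already located them. If the slivers are thin enough and the space is small, we save more bits than we spend, which is impossible.

Sections~\ref{sec:prelim} and~\ref{sec:encode} make this precise in every dimension. Section~\ref{sec:scale} chooses the size of $F$ in the plane.

\subsection{Preliminaries}\label{sec:prelim}

A \emph{dyadic box} of \emph{shape} $s\in\{0,\dots,L\}^d$ is a product of aligned intervals of lengths $n/2^{s_1},\dots,n/2^{s_d}$. Its mass is $n/2^{|s|}$, where $|s|=\sum_j s_j$. Two aligned intervals are nested or disjoint.

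We may assume $S\le nL^d$, since otherwise our theorems are trivial. We may also assume that every program asks only for dyadic boxes of mass at least $1$. Indeed, any box is covered by $2^d$ dyadic boxes, each at most $2^d$ times as large, and those of mass below $1$ can be enlarged to mass $1$. This replaces $a$ by $2^da$ and $Z$ by $4^dZ+2^daS/n$. From now on $a$ and $Z$ denote the new values. Set
\[ \zeta=\lceil\lg(L^2QZ)\rceil,\qquad K=2^\zeta . \]
In both applications $\zeta=O(L^{1/4})$.

\paragraph{The queries.}
Let $\Lambda$ be the set of shapes $\ell$ with $|\ell|=L-\zeta$ and $\ell_j\ge L/(2d)$ for all $j$. Then $|\Lambda|=\Omega(L^{d-1})$. A \emph{batch} is a dyadic box with shape in $\Lambda$, and so has mass $K$. Since $Q\le K/L^2$, a batch query makes at most $2tK$ probes in expectation, and at most $2K/\sqrt L$ probes to free cells.

An \emph{incidence} of a query is a pair consisting of one of its probes to a local cell and one of the boxes that this cell's program asks for on input $P$. A batch query has at most $2atK$ incidences in expectation.

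For a batch $G$ of shape $\ell$ and an integer \emph{radius} $0\le D\le L/(2d)$, let $F_D(G)$ be the dyadic box of shape $\ell-D\one$ that contains $G$. Here $\one=(1,\dots,1)$.

\paragraph{Types of boxes.}
Fix a dyadic box $F$ and an integer $\Gamma$. A dyadic box $R$ is \emph{inner} if $R\subseteq F$. If $R$ meets $F$ but is not inner, we call it
\[
\begin{array}{ll}
\text{\emph{wide}} & \text{if } \mu(R\cap F)>2^{\zeta},\\[2pt]
\text{\emph{border}} & \text{if } 2^{-\zeta}\le\mu(R\cap F)\le 2^{\zeta},\\[2pt]
\text{\emph{thin}} & \text{if } \mu(R\cap F)<2^{-\zeta}.
\end{array}
\]
A thin box is \emph{medium} if $\mu(R\cap F)\ge2^{-\Gamma}$. Border and medium boxes are the troublesome ones. The next lemma shows that a box keeps these types only for a short range of radii.

\begin{lemma}\label{lem:double}
Let $D\le D'$. If a dyadic box $R$ meets $F_D(G)$ and is not contained in $F_{D'}(G)$, then
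\[ \mu(R\cap F_{D'}(G))\ \ge\ 2^{D'-D}\,\mu(R\cap F_D(G)). \]
\end{lemma}

\begin{proof}
For $D\le E<D'$, the box $R$ meets $F_E(G)$ and is not contained in it. So in some coordinate the side of $R$ strictly contains the side of $F_E(G)$, and hence contains the side of $F_{E+1}(G)$. Passing from $E$ to $E+1$ doubles the intersection in that coordinate and shrinks it in no other.
\end{proof}

Given an integer $D_0$, consider the following experiment. Independently of $P$, choose $\ell\in\Lambda$, a batch $G$ of shape $\ell$, and an integer $D\in(D_0,2D_0]$, all uniformly. Let $M(D_0,\Gamma)$ be $1/K$ times the expected number of incidences of the query $G$ whose box is medium with respect to $F_D(G)$ and $\Gamma$.

\subsection{The Encoding Argument}\label{sec:encode}

\begin{lemma}\label{lem:encode}
There is a constant $c_0$, depending only on $d$, $a$ and the bound on $w/L$, such that the following holds. If $\zeta\le D_0\le L/(4d)$, $0\le\Gamma\le L$ and $M(D_0,\Gamma)\le1/4$, then
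\[ \Gamma\ \le\ c_0\left(\frac Sn\cdot L\Big(\frac{D_0}{L}\Big)^{d-1}+\frac{tL\zeta}{D_0}+\sqrt L\right). \]
\end{lemma}

To prove the lemma, fix $\ell\in\Lambda$, a radius $D\in(D_0,2D_0]$, and a dyadic box $F$ of shape $\ell-D\one$. The batches of shape $\ell$ inside $F$ tile it, and each of them has $F_D(G)=F$. We encode $P\cap F$ for a decoder who knows $P\setminus F$.

\paragraph{The encoding.}
The decoder simulates the queries for these batches in a fixed order. At a probe to a free cell, it reads the cell's content from the message. At a probe to a local cell, it runs the cell's program and treats each requested box $R$ as follows.
\begin{enumerate}
\item If $R$ misses $F$, the decoder answers from $P\setminus F$.
\item If $R$ is thin, the message lists those points of $P\cap R\cap F$ that have not been listed before. Each is written as a 1-bit followed by its index in $R\cap F$, and a 0-bit ends the list. The decoder now knows $P\cap R$ and continues.
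\item If $R$ is inner, wide or border, the decoder abandons the program. It reads the cell's content from the message, unless that content was sent earlier.
\end{enumerate}
By induction, every simulated probe returns the true content. The outputs of the queries then give $P\cap F$. The decoder always knows how many bits to read next, so for each value of $P\setminus F$ the code is prefix-free. As $P\cap F$ is independent of $P\setminus F$, the expected length of the message is at least
\begin{equation}\label{eq:entropy}
H(P\cap F)\ \ge\ \mu(F)\lg(1/q).
\end{equation}

\paragraph{The length of the message.}
Let $N_{\rm in}$ and $N_{\rm wide}$ count the inner and wide boxes asked by all programs on input $P$. Over all the simulated queries, let $N_{\rm free}$ count the probes to free cells, and let $N_{\rm inc}$, $N_{\rm bor}$ and $N_{\rm med}$ count all incidences, border incidences and medium incidences.

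The cell contents take at most $w(N_{\rm in}+N_{\rm wide}+N_{\rm bor}+N_{\rm free})$ bits, and the list terminators take at most $N_{\rm inc}$ bits.

Each point of $P\cap F$ is listed at most once. The size of $R\cap F$ is a power of two, so a point listed for $R$ costs exactly
\[ 1+\lg|R\cap F|=1+\lg(1/q)+\lg\mu(R\cap F) \]
bits. This is at most $1+\lg(1/q)$, and it is at most $1+\lg(1/q)-\Gamma$ unless $R$ is medium. A point that is never listed costs $0$, which also obeys the second bound because $\Gamma\le L\le\lg(1/q)$. Thus the points take at most
\[ |P\cap F|\,\big(1+\lg(1/q)-\Gamma\big)+\Gamma N_{\rm bad} \]
bits, where $N_{\rm bad}$ is the number of points listed for medium boxes. Taking expectations and comparing with \eqref{eq:entropy} gives
\begin{equation}\label{eq:main}
\Gamma\big(\mu(F)-\Ex N_{\rm bad}\big)\ \le\ w\,\Ex\big[N_{\rm in}+N_{\rm wide}+N_{\rm bor}+N_{\rm free}\big]+\Ex N_{\rm inc}+\mu(F).
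\end{equation}

\paragraph{A probe rarely lists two points.}
For a local cell $c$, let $X_c$ be the number of points of $P\cap F$ that its program sees before it first asks for an inner, wide or border box. All probes to $c$ together list at most $X_c$ points. Hence
\[ N_{\rm bad}\ \le\ N_{\rm med}+\sum_c\max\{X_c-1,0\}\ \le\ N_{\rm med}+\sum_c\binom{X_c}2 . \]
To bound the last sum, run this initial part of the program of $c$ alone, and expose the grid points of $F$ one at a time as they are requested. Each newly exposed point lies in $P$ with probability $q$, whatever has happened so far. At most $a2^{-\zeta}/q$ grid points are exposed in all. So after any point is found, the expected number of further points found is at most $a2^{-\zeta}$. This gives $\Ex\binom{X_c}2\le a2^{-\zeta}\,\Ex X_c$.

Let $Y=\sum_R\mu(R\cap F)$, summed over all boxes asked by all programs on input $P$. The same exposure shows $\sum_c\Ex X_c\le\Ex Y$. Therefore
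\begin{equation}\label{eq:bad}
\Ex N_{\rm bad}\le\Ex N_{\rm med}+a2^{-\zeta}\,\Ex Y,\qquad\text{and by definition}\qquad N_{\rm wide}\le2^{-\zeta}Y .
\end{equation}

\paragraph{Averaging.}
Divide \eqref{eq:main} by $\mu(F)$ and average over uniform choices of $\ell$, $D$ and $F$. Write $\langle N\rangle$ for the resulting average of $\Ex N/\mu(F)$. A uniform batch inside a uniform $F$ is a uniform batch of shape $\ell$, and $F$ holds $\mu(F)/K$ batches. Consequently
\[ \langle N_{\rm inc}\rangle\le2at,\qquad \langle N_{\rm free}\rangle\le2/\sqrt L,\qquad \langle N_{\rm med}\rangle=M(D_0,\Gamma)\le1/4 . \]

The boxes $F$ of a given shape partition the grid, so $\langle Y\rangle\le Z$. Since $2^\zeta\ge L^2Z$, the inequalities \eqref{eq:bad} give
\[ \langle N_{\rm bad}\rangle\le1/4+a/L^2\le1/2,\qquad\langle N_{\rm wide}\rangle\le1/L^2 . \]

The incidences of a query do not depend on $D$. By Lemma~\ref{lem:double}, two radii at which the same box is border differ by at most $2\zeta$. Hence
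\[ \langle N_{\rm bor}\rangle\ \le\ 2at\,(2\zeta+1)/D_0 . \]

It remains to count inner boxes. A requested box of shape $s$ has $|s|\le L$, because its mass is at least $1$. It lies inside one of the $n/\mu(F)$ choices of $F$ if $s+D\one-\ell$ is nonnegative, and inside none otherwise. The entries of this vector have the fixed sum $|s|+dD-L+\zeta\le dD+\zeta$. So it is nonnegative for at most $(dD+\zeta+1)^{d-1}=O(D_0^{d-1})$ shapes $\ell\in\Lambda$. There are at most $aS$ requested boxes and $|\Lambda|=\Omega(L^{d-1})$, so
\[ \langle N_{\rm in}\rangle=O\big((S/n)(D_0/L)^{d-1}\big). \]

Substituting these estimates and $w=O(L)$ into \eqref{eq:main} proves Lemma~\ref{lem:encode}.\qed

\subsection{Choosing the Scale}\label{sec:scale}

We now prove Theorem~\ref{thm:2d}. In the plane, the first term in Lemma~\ref{lem:encode} is $(S/n)D_0$. We therefore want a scale $D_0$ at which we can take $\Gamma$ much larger than $D_0$.

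Assume $t\le\lg L$, as otherwise we are done. Let
\[ m=\lceil8at\rceil,\qquad r=\lfloor L^{1/(4m)}\rfloor . \]
If $r<4$, then $m>\frac18\lg L$ and we are again done. So let $r\ge4$, and define
\[ D_i=\lceil L^{2/3}\rceil\,r^i\quad(0\le i\le m),\qquad \Gamma_i=D_{i+1}-2D_i\ \ge\ rD_i/2\quad(0\le i<m). \]
All these numbers lie between $\zeta$ and $2L^{11/12}\le L/8$.

We claim that an incidence is medium at no more than one scale. Suppose its box $R$ is medium for a radius $D\in(D_i,2D_i]$ with parameter $\Gamma_i$, and also for a radius $D'\in(D_j,2D_j]$ with parameter $\Gamma_j$, where $j>i$. Then $D'-D\ge\Gamma_i$, and Lemma~\ref{lem:double} gives
\[ \mu(R\cap F_{D'}(G))\ \ge\ 2^{\Gamma_i}\,2^{-\Gamma_i}=1 . \]
So $R$ is not thin at radius $D'$, a contradiction.

It follows that $\sum_{i<m}M(D_i,\Gamma_i)\le2at$, and hence $M(D_i,\Gamma_i)\le1/4$ for some $i$. Apply Lemma~\ref{lem:encode} at this scale and divide by $D_i$:
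\[ \frac r2\ \le\ c_0\left(\frac Sn+\frac{tL\zeta}{D_i^2}+\frac{\sqrt L}{D_i}\right). \]
The last two terms are $o(1)$, because $D_i\ge L^{2/3}$, $\zeta=O(L^{1/4})$ and $t\le\lg L$. Thus $L^{1/(4m)}\le r+1=O(B)$. This means $m=\Omega(\lg L/\lg B)$. Since $m=O(t)$, Theorem~\ref{thm:2d} follows.\qed

\section{Range Reporting in Higher Dimensions}\label{sec:hd}

For $d\ge3$, only a fraction $O((D_0/L)^{d-1})$ of the memory is inner. A single scale then suffices, and we make it as small as the border term allows.

\begin{theorem}\label{thm:hd}
Let $d\ge3$. Consider a local data structure for $d$-dimensional range reporting with load $Z$ and cost $(Q,t)$, where $Q,Z\le\lg^{O(1)}n$ and $t\le\lg^{1/3}n$. Its number of local cells is
\[ S=\Omega\!\left(\frac{n}{t^{d-1}}\Big(\frac{\lg n}{\lg\lg n}\Big)^{d/2-1}\right). \]
\end{theorem}

\begin{proof}
Here $\zeta=\Theta(\lg L)$. For a large constant $C$, set
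\[ D_0=\big\lceil Ct\sqrt{L\zeta}\,\big\rceil,\qquad \Gamma=\lfloor D_0/(8at)\rfloor . \]
Then $\zeta\le D_0\le L/(4d)$ and $C\sqrt{L\zeta}/(9a)\le\Gamma\le L$.

By Lemma~\ref{lem:double}, two radii at which the same box is medium differ by less than $\Gamma$. So each incidence is medium for at most $\Gamma$ of the $D_0$ radii, and $M(D_0,\Gamma)\le2at\Gamma/D_0\le1/4$. Lemma~\ref{lem:encode} therefore applies.

Its last two terms contribute at most $c_0(\sqrt{L\zeta}/C+\sqrt L)$, which is at most $\Gamma/2$ when $C$ is large enough. Hence
\[ \frac Sn\ \ge\ \frac{\Gamma}{2c_0L}\Big(\frac L{D_0}\Big)^{d-1}=\Omega\!\left(\frac{(L/\zeta)^{d/2-1}}{t^{d-1}}\right).\qedhere \]
\end{proof}

\paragraph{Remarks.}
The gap between the exponent $d/2-1$ and the upper bound $d-2+\eps$ comes from the border incidences. Each costs a full word of the message, which prevents us from taking $D_0$ below $\sqrt L$.

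Both theorems extend to Las Vegas structures. Inequality \eqref{eq:main} holds for each outcome of the random bits, and the rest of the argument is linear in expectations.

\section{Range Emptiness in 2-d}\label{sec:empty}

For linear space, Theorem~\ref{thm:2d} gives only $t=\Omega(\lg\lg n)$. To reach $\lg^{\Omega(1)}n$, we show that each of many scales needs its own share of the memory. For this we charge a cell for the input bits that it reads.

\subsection{Nets and Explicit Data Structures}

A \emph{wire} of level $h\in\{0,\dots,L\}$ is a dyadic rectangle of shape $(h,L-h)$. A \emph{net} is a subset of $[n]^2$ with exactly one point in every wire. In particular, a net has one point in each row and each column.

A \emph{switch} of \emph{stage} $j\in\{1,\dots,L\}$ is a dyadic rectangle of shape $(j-1,L-j)$. Its lower and upper halves are wires of level $j-1$, and its left and right halves are wires of level $j$. It therefore holds two points of a net, in diagonally opposite quarters. The \emph{bit} of the switch says which diagonal is used.

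Every assignment of the $nL/2$ switch bits arises from exactly one net. To see this, start a ball in each wire of level $0$, and let each switch route its two balls to its two wires of the next level. Every wire is visited by exactly one ball, and the wires visited by a ball intersect in one grid point. The switch bits are thus the left/right choices of the ball inheritance problem in~\cite{CLP}. We draw them uniformly at random. A point of the net lies in one switch of each stage, and we call these \emph{its} switches.

\begin{definition}
A data structure is \emph{explicit}, with \emph{weight} $\beta$, if the following holds when the input is a net. Each cell is computed by a decision tree of depth at most $2^{\sqrt L}$ on the switch bits, and the expected total number of bits read by all the trees is at most $\beta nL$.
\end{definition}

Nothing is assumed about other inputs. If there are $S$ cells and each reads $O(w)$ bits, then $\beta=O(S/n)$.

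\begin{theorem}\label{thm:empty}
An explicit data structure that answers every 2-d emptiness query correctly with at most $t$ probes, where $2\le t\le\lg n$, has weight $\beta=\Omega(\lg\lg n/\lg t)$. In particular, if it has $O(n)$ cells and each reads $O(w)$ bits, then $t\ge\lg^{\Omega(1)}n$.
\end{theorem}

The same bound holds for reporting with $O((1+k)t)$ probes, since such a query can be cut off after $O(t)$ probes to decide emptiness.

\subsection{The Lower Bound}

For a cell $c$ and a point $p$ of the net, let $\lambda(c,p)$ be the number of switches of $p$ that the tree of $c$ reads. If $\lambda(c,p)>0$, let $e(c,p)$ be the stage of the first of them to be read. Each switch holds two points, so
\begin{equation}\label{eq:weight}
\Ex\sum_{c,p}\lambda(c,p)\ \le\ 2\beta nL .
\end{equation}
Let $g=\lceil\sqrt L+\lg(2t)\rceil$.

\begin{lemma}\label{lem:window}
Let $I=\{i+1,\dots,i+\Delta\}$ be an interval of stages with $\Delta\ge g$. Fix a wire of level $i$, and let $p$ be the point in it. With probability at least $1/2$,
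\[ \sum_c\min\{\lambda(c,p),\Delta\}\ \ge\ \Delta/2, \]
where the sum is over the cells $c$ such that $\lambda(c,p)\ge\Delta/(2t)$ and $e(c,p)$ is within distance $2\Delta$ of $I$.
\end{lemma}

\begin{proof}
Condition on the route of $p$ through the stages in $I$. This fixes $\Delta$ switch bits and leaves the others uniform. Query the dyadic rectangle of shape $(i+\Delta,L-i)$ that contains $p$. It is determined by the conditioning, and it is nonempty precisely when the ball in our wire follows this route.

Replace each probe by the evaluation of the probed cell's tree. This gives an adaptive computation that reads at most $t2^{\sqrt L}$ switch bits. It must read all $\Delta$ switches of $p$ in $I$. Otherwise, flipping an unread one would empty the rectangle and leave all probed cells unchanged.

Call the reading of a switch $\sigma$ \emph{lucky} if $\sigma$ is a switch of $p$ at a stage outside $I$, and at least $g$ switches of $p$ at stages strictly between $\sigma$ and $I$ are still unread. Consider one step of the computation and condition on the past, which determines $\sigma$. The coordinates of $\sigma$ leave at most one possible route between $\sigma$ and the fixed part of the route of $p$. If this route has at least $g$ unread switches, then $p$ follows it with probability at most $2^{-g}$. So with probability at least $1-t2^{\sqrt L}2^{-g}\ge1/2$ no read is lucky. Assume that this happens.

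List the distinct probed cells with $\lambda(c,p)>0$ in the order of their first probes, and stop as soon as their values $\lambda(c,p)$ sum to at least $\Delta$. This point is reached, because all switches of $p$ in $I$ are read. When a listed cell reads its first switch of $p$, fewer than $\Delta$ switches of $p$ have been read. That read is not lucky, so its stage $e(c,p)$ is within distance $\Delta+g\le2\Delta$ of $I$.

At most $t$ cells are listed. Those with $\lambda(c,p)<\Delta/(2t)$ contribute less than $\Delta/2$ in total. The others contribute at least $\Delta/2$, and this stays true when each term is capped at $\Delta$.
\end{proof}

\paragraph{One scale.}
Fix $\Delta$ with $g\le\Delta\le L$. Apply Lemma~\ref{lem:window} to $\lfloor L/\Delta\rfloor$ consecutive disjoint intervals of stages, and to all $n$ wires for each interval. A stage is within distance $2\Delta$ of at most five of these intervals, so each pair $(c,p)$ is counted at most five times. Hence
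\begin{equation}\label{eq:scale}
\Ex\sum_{(c,p):\ \lambda(c,p)\ge\Delta/(2t)}\min\{\lambda(c,p),\Delta\}\ \ge\ \frac15\cdot\frac n2\Big\lfloor\frac L\Delta\Big\rfloor\cdot\frac\Delta2\ \ge\ \frac{nL}{40}.
\end{equation}

\paragraph{All scales.}
Sum \eqref{eq:scale} over the values $\Delta=g(4t)^j\le L$, for $j=0,1,2,\dots$. Since $g=O(\sqrt L)$, there are $\Omega(\lg L/\lg t)$ such values.

A pair $(c,p)$ with $\lambda(c,p)=\lambda$ contributes at most $3\lambda$ to the total. Indeed, the scales with $\Delta\le\lambda$ contribute a geometric series of sum at most $4\lambda/3$, and at most one scale satisfies $\lambda<\Delta\le2t\lambda$. By \eqref{eq:weight}, we obtain $6\beta nL=\Omega(nL\lg L/\lg t)$. This proves Theorem~\ref{thm:empty}.\qed

{\small
\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}
\bibitem{ABR} S.~Alstrup, G.~S. Brodal, and T.~Rauhe. New data structures for orthogonal range searching. In \emph{Proc.\ FOCS}, 2000.
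\bibitem{ACDI} B.~Aronov, J.~Cardinal, J.~Dallant, and J.~Iacono. A general technique for searching in implicit sets via function inversion. In \emph{Proc.\ SOSA}, 2024. arXiv:2311.12471.
\bibitem{BBM} J.~Bibbens, L.~Borevitz, and S.~McCauley. Space-efficient text indexing with mismatches using function inversion. arXiv:2604.01307, 2026.
\bibitem{CLP} T.~M. Chan, K.~G. Larsen, and M.~\Patrascu. Orthogonal range searching on the RAM, revisited. In \emph{Proc.\ SoCG}, 2011. arXiv:1103.5510.
\bibitem{Cha88} B.~Chazelle. A functional approach to data structures and its use in multidimensional searching. \emph{SIAM J. Comput.}, 17(3), 1988.
\bibitem{Cha90} B.~Chazelle. Lower bounds for orthogonal range searching: I. The reporting case. \emph{J. ACM}, 37(2), 1990.
\bibitem{DES} Y.~Dinitz, M.~Elkin, and S.~Solomon. Low-light trees, and tight lower bounds for Euclidean spanners. \emph{Discrete Comput.\ Geom.}, 43(4), 2010.
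\bibitem{FN} A.~Fiat and M.~Naor. Rigorous time/space trade-offs for inverting functions. \emph{SIAM J. Comput.}, 29(3), 1999.
\bibitem{FKS} M.~L. Fredman, J.~Koml\'os, and E.~Szemer\'edi. Storing a sparse table with $O(1)$ worst case access time. \emph{J. ACM}, 31(3), 1984.
\bibitem{GL} A.~Gr{\o}nlund and K.~G. Larsen. Towards tight lower bounds for range reporting on the RAM. In \emph{Proc.\ ICALP}, 2016. arXiv:1411.0644.
\bibitem{HKMPS} J.~M. Hellerstein, E.~Koutsoupias, D.~P. Miranker, C.~H. Papadimitriou, and V.~Samoladas. On a model of indexability and its bounds for range queries. \emph{J. ACM}, 49(1), 2002.
\bibitem{Hel} M.~E. Hellman. A cryptanalytic time-memory trade-off. \emph{IEEE Trans.\ Inf.\ Theory}, 26(4), 1980.
\bibitem{KK} D.~Kempa and T.~Kociumaka. Cell-probe lower bounds and complexity-preserving reductions for suffix array queries. arXiv:2608.19172, 2026.
\bibitem{Lar} K.~G. Larsen. Higher cell probe lower bounds for evaluating polynomials. In \emph{Proc.\ FOCS}, 2012.
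\bibitem{PTW} R.~Panigrahy, K.~Talwar, and U.~Wieder. Lower bounds on near neighbor search via metric expansion. In \emph{Proc.\ FOCS}, 2010.
\bibitem{Pat} M.~\Patrascu. Unifying the landscape of cell-probe lower bounds. \emph{SIAM J. Comput.}, 40(3), 2011.
\bibitem{PD} M.~\Patrascu\ and E.~D. Demaine. Logarithmic lower bounds in the cell-probe model. \emph{SIAM J. Comput.}, 35(4), 2006.
\bibitem{PT} M.~\Patrascu\ and M.~Thorup. Randomization does not help searching predecessors. In \emph{Proc.\ SODA}, 2007.
\end{thebibliography}
}

\appendix
\section{Appendix}

We check that the two planar lower bounds are tight within their own models. The constructions adapt the skip lists of Chan et al.~\cite[Section 2.1]{CLP}, which give the following. For $2\le B\le m$, one can assign to each $h\in\{0,\dots,m-1\}$ a successor $h^+\in(h,m]$ in either of two ways:
\begin{enumerate}
\item[(a)] $\sum_h(h^+-h)=O(mB\log_Bm)$, and from any start $m$ is reached in $O(\log_Bm)$ steps;
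\item[(b)] $\sum_h(h^+-h)=O(m\log_Bm)$, and from any start $m$ is reached in $O(B\log_Bm)$ steps.
\end{enumerate}

\subsection{A Local Structure Matching Theorem~\ref{thm:2d}}

\begin{proposition}
For $2\le B\le L/2$, there is a local structure for 2-d range reporting with $O(nB\lg\lg n)$ local cells, one box per cell, polylogarithmic load, and cost $(\lg^{O(1)}n,\ O(\log_B\lg n))$.
\end{proposition}

\begin{proof}
Let $K=2^\kappa$ be the least power of two with $K\ge L^2$, and put $m=L-\kappa$ and $g=\lceil8\lg L\rceil$. Use the successors in (a). A \emph{block} of level $h\in\{0,\dots,m\}$ is a dyadic rectangle of shape $(h,m-h)$, and has mass $K$. The \emph{name} of a point at level $h$ consists of the first $h+g$ bits of $x$ and the first $m-h+g$ bits of $y$, taking all bits if there are fewer. A name describes a rectangle of mass at most $K2^{-g}$, and has at most $2g$ bits beyond those fixed by the block.

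Each block has a fixed area of memory, computed from its own points. The area holds a constant-time dictionary~\cite{FKS} of their names. For $h<m$, each name carries the further bits of $x$ needed to form the name at level $h^+$. For $h=m$, it carries the point itself. A name shared by two points is marked, and a block with more than $2K$ points is marked instead of being stored.

A block of level $h<m$ takes $O(K(g+h^+-h))$ bits, and a block of level $m$ takes $O(KL)$ bits. The total is $O(nB\lg L)$ cells, and the load is $O(KL)$.

To list the points of a block, follow each of its names to level $m$. This takes $O(K\log_BL)$ probes. If a mark is met, read the block's points from an explicit list in the free cells instead. By the Chernoff bound, the probability that any block overflows is $n^{-\omega(1)}$. The probability that some point of the given block shares a name at some level is at most $K\cdot L\cdot K2^{-g}=O(L^{-3})$. So the expected number of free probes per block is $O(K/L^3)$.

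Finally, a rectangle $R$ is covered by $O(1+\mu(R)/K)$ blocks, namely blocks of the narrowest level that is at least as wide as $R$. We list these blocks and discard the points outside $R$.
\end{proof}

\subsection{An Explicit Structure Matching Theorem~\ref{thm:empty}}

\begin{proposition}
For $2\le B\le\lg^\eps n$, there is an explicit structure for 2-d range emptiness with $O(n\log_B\lg n)$ cells, each reading $O(w)$ switch bits, and $O(B\lg\lg n)$ probes per query.
\end{proposition}

\begin{proof}
If the input is not a net, set a flag and use the structure with bounds \eqref{eq:up2}. If it is a net, use the successors in (b) with $m=L$. For each wire of level $h<L$, store the next $h^+-h$ choices of its ball in a packed array. For each wire of level $L$, store its point. A word of these arrays is computed by following balls through $O(w)$ switches in total. The arrays take $O(n\log_BL)$ words, and they give the point in any wire in $O(B\log_BL)$ probes.

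Given a query rectangle of width $b$, take the level whose wires have the largest width not exceeding $\max\{1,b/2\}$. The $x$-range of the query meets at most five columns of these wires and contains at least one of them. If the rectangle contains a whole wire, it is nonempty. Otherwise it meets at most two rows of wires, and it suffices to test the points of at most ten wires.
\end{proof}

\end{document}
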